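# A short proof of exponential ergodicity for any number of Brownian hard balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux, Fradon, Kulik and Roelly proved that two or three mutually attracting Brownian hard balls, viewed from their center of mass, are exponentially ergodic. We give a short proof that works for any number of balls. It rests on one explicit Lyapunov function, a sum over pairs. No collision increases this function, and its drift is negative both at infinity and near every contact. No regularity theory at the boundary is therefore needed.

## 1. Introduction

### The model and the theorem

Fix integers $n,d\ge2$, a diameter $r>0$ and an attraction strength $a>0$. The centers $X_1,\dots,X_n\in\mathbb R^d$ of the balls satisfy $|X_i-X_j|\ge r$ for $i\ne j$, and

$$
dX_i=dW_i-a\sum_{j\ne i}(X_i-X_j)\,dt+\sum_{j\ne i}(X_i-X_j)\,dL_{ij}.
$$

The $W_i$ are independent standard Brownian motions. Each local time $L_{ij}=L_{ji}$ is continuous, adapted and nondecreasing, starts at $0$, and increases only when $|X_i-X_j|=r$.

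Write $\kappa=na$ and $y_{ij}=y_i-y_j$, and put

$$
H=\Big\{y\in(\mathbb R^d)^n:\sum_i y_i=0\Big\},\qquad
D=\{y\in H:|y_{ij}|>r\text{ for all }i\ne j\}.
$$

The relative positions $Y_i=X_i-\frac1n\sum_jX_j$ form a process in $\overline D$ that solves

$$
dY_i=dB_i-\kappa Y_i\,dt+\sum_{j\ne i}Y_{ij}\,dL_{ij}. \tag{1}
$$

Here $B$ is the orthogonal projection of $W$ onto $H$, so it is a standard Brownian motion in $H$.

As in [4], we start from the classical construction of this process. For each starting point in $\overline D$, equation (1) has a pathwise unique strong solution. The solutions form a Markov process, with transition kernels $P_t$ and invariant probability measure

$$
\pi(dy)\propto e^{-aV(y)}\mathbf 1_D(y)\,dy,\qquad V(y)=\sum_{i<j}|y_{ij}|^2=n|y|^2.
$$

See [10, 11, 12], [5, Theorem 3.3] and the last remark in Section 5. We use the invariance of $\pi$ only to identify the limit.

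**Theorem.** *For all $n\ge2$, $d\ge2$, $r>0$ and $a>0$, there are constants $C,\beta>0$ such that*

$$
\|P_t(y,\cdot)-\pi\|_{\mathrm{TV}}\le C(1+|y|^2)\,e^{-\beta t}
\qquad\text{for all }y\in\overline D,\ t\ge0.
$$

### Previous results

Exponential ergodicity for $n=2,3$ is the main theorem of Cattiaux, Fradon, Kulik and Roelly [4, Theorem 1.2]. They treat the two cases differently.

For $n=2$ they use a Poincaré inequality for the Gaussian measure outside a ball. This inequality is due to Boissard, Cattiaux, Guillin and Miclo [3], builds on Bobkov [2], and gives an explicit rate.

For $n=3$ they use the energy $V$ as a Lyapunov function. Collisions increase $V$. To control this increase they use coordinates given by the medians of the triangle, two nested sequences of stopping times, a time change, comparison with one-dimensional reflected diffusions, and exact Laplace transforms of hitting times. They then apply a Harris-type theorem of Kulik [7]. Its local mixing hypothesis is checked using the potential theory of Lipschitz domains [1].

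The case $n\ge4$ is conjectured in the introduction of [4]. I know of no other proof for $n=3$ and of no proof for $n\ge4$.

### What is new

We prove the theorem of [4], and its conjectured extension to all $n$, by a single argument. It has two new ingredients.

1. Collisions increase $\sum_{i<j}|y_{ij}|^2$, but they **never increase** $\sum_{i<j}(|y_{ij}|-nr/2)^2$. This replaces all the local-time and excursion estimates by a sign check (Lemma 1).
2. A bounded concave correction keeps this sign and makes the drift very negative near contacts (Lemma 2). The process then returns to a compact subset of the **open** set $D$. There, local mixing follows from paths with no collision at all (Lemma 3).

Correcting a test function to give its boundary term a sign is a classical device; see Lions and Sznitman [8]. A related corrector, built from the unit vectors between particles, was used by Lu and Mattingly [9] for Coulomb gases.

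Apart from the construction of the process and textbook stochastic calculus, we use only Harris' theorem, in the following form.

**Harris' theorem** (Hairer and Mattingly [6, Theorem 1.2]). *Let $Q$ be a Markov kernel and $\Phi\ge0$ a finite measurable function. Suppose that:*

- *$Q\Phi\le\gamma\Phi+M$ for some $\gamma\in(0,1)$ and $M\ge0$;*
- *for some $R>2M/(1-\gamma)$, some $\alpha\in(0,1)$ and some probability measure $\nu$, we have $Q(y,\cdot)\ge\alpha\nu$ whenever $\Phi(y)\le R$.*

*Then $Q$ has a unique invariant probability measure $\mu$. Moreover, there are $C<\infty$ and $\theta\in(0,1)$ such that $\|Q^k(y,\cdot)-\mu\|_{\mathrm{TV}}\le C\theta^k(1+\Phi(y))$ for all $y$ and $k$.*

Sections 2–4 contain the whole proof.

## 2. The Lyapunov function

For a smooth function $g$ on $(0,\infty)$, consider

$$
\Phi(y)=\sum_{i<j}g(|y_{ij}|).
$$

Write $\nabla_i$ for the gradient in the variable $y_i\in\mathbb R^d$. In Itô's formula for $\Phi(Y)$, the coefficient of $dL_{ij}$ is $(\nabla_i\Phi-\nabla_j\Phi)\cdot Y_{ij}$.

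**Lemma 1 (collisions do not increase $\Phi$).** *Suppose that $g'(\rho)=2\rho-\psi(\rho)$, where $\psi$ is nondecreasing on $[r,\infty)$ and $\psi(r)=nr$. If $y\in\overline D$ and $|y_{ij}|=r$, then*

$$
(\nabla_i\Phi(y)-\nabla_j\Phi(y))\cdot y_{ij}\le0.
$$

*Proof.* Put $F(u)=\psi(|u|)\,u/|u|$ for $|u|\ge r$. Since $\psi$ is positive and nondecreasing on $[r,\infty)$, the bound $u\cdot v\le|u||v|$ gives

$$
(F(u)-F(v))\cdot(u-v)\ge\big(\psi(|u|)-\psi(|v|)\big)\big(|u|-|v|\big)\ge0. \tag{2}
$$

We have $\nabla_i\Phi=2ny_i-\sum_{k\ne i}F(y_{ik})$, and hence

$$
\nabla_i\Phi-\nabla_j\Phi=2ny_{ij}-2F(y_{ij})-\sum_{k\ne i,j}\big(F(y_{ik})-F(y_{jk})\big).
$$

When $|y_{ij}|=r$ we have $F(y_{ij})=ny_{ij}$, so the first two terms cancel. Take the scalar product with $y_{ij}=y_{ik}-y_{jk}$ and apply (2) to each $k$. ∎

For such a $g$, apply Itô's formula to $e^{\kappa t}\Phi(Y(t))$ and discard the local-time terms. The martingale part of $Y_{ij}$ is $W_i-W_j$, and its drift is $-\kappa Y_{ij}$. We obtain

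$$
\mathbb E_y\big[e^{\kappa\sigma}\Phi(Y(\sigma))\big]\le\Phi(y)+\mathbb E_y\int_0^\sigma e^{\kappa s}\sum_{i<j}G(|Y_{ij}(s)|)\,ds, \tag{3}
$$

where

$$
G(\rho)=g''(\rho)+\Big(\frac{d-1}{\rho}-\kappa\rho\Big)g'(\rho)+\kappa g(\rho).
$$

Here $\sigma$ is any bounded stopping time with $\sigma\le\sigma_k:=\inf\{t:|Y(t)|\ge k\}$ for some $k$. The stochastic integral has mean zero because $\nabla\Phi$ is bounded on bounded subsets of $\overline D$.

We now choose $g$. Set

$$
\ell=\frac{nr+1}{2},\qquad A=2d+\kappa(2+\ell^2),\qquad b=\binom n2A,
$$

$$
\boxed{\,g(\rho)=2+(\rho-\ell)^2-\frac1b\,e^{-b(\rho-r)}\,}
$$

and put $M=b/\kappa$. Note that $b\ge1$ and $M\ge2$. In particular, $1\le\Phi(y)\le C_0(1+|y|^2)$ on $\overline D$ for some constant $C_0$.

**Lemma 2 (return to the interior).** *There is a compact set $K\subset D$ such that, for all $y\in\overline D$ and $t\ge0$,*

$$
P_t\Phi(y)\le e^{-\kappa t}\Phi(y)+M\sup_{0\le s\le t}P_s(y,K). \tag{4}
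$$

*Proof.* We have $g'(\rho)=2\rho-\psi(\rho)$ with $\psi(\rho)=nr+1-e^{-b(\rho-r)}$. So Lemma 1 and (3) apply. For $\rho\ge r$,

$$
g\le2+(\rho-\ell)^2,\qquad 2(\rho-\ell)\le g'\le2\rho,\qquad g''=2-be^{-b(\rho-r)}.
$$

Therefore

$$
\begin{aligned}
G(\rho)&\le2-be^{-b(\rho-r)}+2(d-1)-2\kappa\rho(\rho-\ell)+2\kappa+\kappa(\rho-\ell)^2\\
&=A-\kappa\rho^2-be^{-b(\rho-r)}.
\end{aligned}
$$

Define

$$
J(y)=\sum_{i<j}\Big(\kappa|y_{ij}|^2+be^{-b(|y_{ij}|-r)}\Big),\qquad K=\{y\in\overline D:J(y)\le b\}.
$$

Summing the bound on $G$ over pairs gives

$$
\sum_{i<j}G(|y_{ij}|)\le b-J(y)\le b\,\mathbf 1_K(y).
$$

The set $K$ is closed, and it is bounded because $J(y)\ge\kappa n|y|^2$. It lies in $D$, because $J(y)>b$ as soon as one distance $|y_{ij}|$ equals $r$.

Take $\sigma=t\wedge\sigma_k$ in (3) and let $k\to\infty$. Fatou's lemma gives

$$
e^{\kappa t}P_t\Phi(y)\le\Phi(y)+b\int_0^te^{\kappa s}P_s(y,K)\,ds,
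$$

which implies (4). ∎

## 3. Mixing without collisions

The next lemma is the familiar positivity of a killed diffusion in a connected open set. We include its proof. Fix a closed ball $S\subset D$ of positive radius in $H$, and let $\nu$ be the uniform probability measure on $S$.

**Lemma 3.** *For every compact $K\subset D$ and every $T>0$, there is $c\in(0,1]$ such that*

$$
P_t(z,\cdot)\ge c\,\nu\qquad\text{for all }z\in K,\ t\in[1,T+1].
$$

*Proof.* First, $D$ is path connected. The subspaces $\{y_i=y_j\}$ have codimension $d\ge2$ in $H$, so any $z,w\in D$ are joined by a path in $H$ that avoids them all. After dilation by a large factor $\lambda\ge1$, this path lies in $D$. The segments $[z,\lambda z]$ and $[w,\lambda w]$ also lie in $D$.

Until it first leaves $D$, the process $Y$ started at $z\in D$ coincides with the solution of $dZ=dB-\kappa Z\,dt$, $Z(0)=z$. Thus, for Borel sets $\Gamma\subset D$,

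$$
P_t(z,\Gamma)\ge\mathbb P\big(Z(t)\in\Gamma,\ Z([0,t])\subset D\big). \tag{5}
$$

Let $N=\dim H$. By Girsanov's theorem and Itô's formula, the law of $Z$ on $[0,t]$ has the bounded density

$$
\exp\Big(\frac\kappa2\big(Nt+|z|^2-|\omega_t|^2\big)-\frac{\kappa^2}2\int_0^t|\omega_s|^2\,ds\Big)
$$

with respect to Wiener measure started at $z$. Conditioning on $\omega_t=w$ shows that the right side of (5) equals $\int_\Gamma q(t,z,w)\,dw$, where

$$
q(t,z,w)=h(t,z,w)\;\mathbb E\Big[e^{-\frac{\kappa^2t}{2}\int_0^1|\zeta_u|^2du}\,\mathbf 1_{\{\zeta([0,1])\subset D\}}\Big].
$$

Here $h$ is continuous and strictly positive, and

$$
\zeta_u=(1-u)z+uw+\sqrt t\,\xi_u,
$$

with $\xi$ a standard Brownian bridge in $H$.

The bridge has full support among continuous paths vanishing at $0$ and $1$. Since $D$ is open and path connected, it follows that $q>0$ on $(0,\infty)\times D\times D$.

Since $D$ is open, the integrand is lower semicontinuous in $(t,z,w)$ for each fixed $\xi$. By Fatou's lemma, so is $q$. Hence $q$ has a positive minimum on the compact set $[1,T+1]\times K\times S$. ∎

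## 4. Proof of the theorem

We use the drift bound (4) to check both hypotheses of Harris' theorem, much as in [6, §3.2]. Choose $T>0$ with $e^{\kappa T}=10M$, and let $Q=P_{T+1}$. By (4),

$$
Q\Phi\le\tfrac12\Phi+M.
$$

Suppose that $\Phi(y)\le5M$. Since $\Phi\ge1$, inequality (4) at time $T$ gives

$$
1\le\tfrac12+M\sup_{0\le s\le T}P_s(y,K).
$$

For every $s\in[0,T]$, the Markov property and Lemma 3 give

$$
Q(y,\cdot)\ge\int_KP_s(y,dz)\,P_{T+1-s}(z,\cdot)\ge c\,P_s(y,K)\,\nu.
$$

Taking the supremum over $s$, we get $Q(y,\cdot)\ge\frac{c}{2M}\nu$.

Harris' theorem now applies with $\gamma=\frac12$ and $R=5M>4M$. The unique invariant probability measure of $Q$ is $\pi$. Markov kernels do not increase total variation distance, so with $k=\lfloor t/(T+1)\rfloor$,

$$
\|P_t(y,\cdot)-\pi\|_{\mathrm{TV}}\le\|Q^k(y,\cdot)-\pi\|_{\mathrm{TV}}\le C\theta^k(1+\Phi(y)).
$$

Since $\Phi(y)\le C_0(1+|y|^2)$, the theorem follows with $\beta=-(\log\theta)/(T+1)$. ∎

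## 5. Complements

### Explicit clustering times

Our rate $\beta$ is not explicit, and neither is the rate in [4] for $n=3$. However, [4] gives an explicit bound on the time three balls need to form a cluster. Lemma 1 gives such a bound for every $n$.

**Proposition.** *Let*

$$
v=\frac{(n-1)d}{a}+\frac{n^3(n-1)r^2}{4},\qquad\tau=\inf\{t\ge0:V(Y(t))\le v\}.
$$

*Then, for all $y\in\overline D$ and $t\ge0$,*

$$
\mathbb E_y\big[e^{na(t\wedge\tau)}\,V(Y(t\wedge\tau))\big]\le4V(y).
$$

*Proof.* We may assume that $V(y)>v$, since otherwise $\tau=0$. Put $m=nr/2$ and $g_0(\rho)=(\rho-m)^2+m^2$, and let $\Phi_0,G_0$ be the corresponding functions from Section 2. Lemma 1 applies with $\psi\equiv nr$. Moreover,

$$
G_0(\rho)\le2d+2\kappa m^2-\kappa\rho^2,\qquad\text{so}\qquad\sum_{i<j}G_0(|y_{ij}|)\le\kappa\big(v-V(y)\big).
$$

Use (3) with $\sigma=t\wedge\tau\wedge\sigma_k$ and let $k\to\infty$. This gives

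$$
\mathbb E_y\big[e^{\kappa(t\wedge\tau)}\Phi_0(Y(t\wedge\tau))\big]\le\Phi_0(y).
$$

Finally, $\rho^2/2\le g_0(\rho)\le\rho^2+2m^2$. Hence $V\le2\Phi_0$ on $\overline D$, and $\Phi_0(y)\le V(y)+v\le2V(y)$. ∎

For $n=3$ and $r=1$, the rate is $3a$, and all squared distances at time $\tau$ are at most $2d/a+27/2$. The corresponding estimates in [4, Proposition 3.3] have prefactors $1$ and $2$ in place of $4$. Their rate is $\min(a,a^2)$, and their threshold for squared distances exceeds $a^{-1}(48a+16d+60)\,e^{10505/a}$.

### Optimal packings

Let $\mathcal E$ be the set of minimizers of $V$ on $\overline D$. As observed in [4], Laplace's method shows that $\pi$ concentrates near $\mathcal E$ as $a\to\infty$. The theorem therefore gives, for every $n$, every $y\in\overline D$ and every $\eta>0$,

$$
\lim_{a\to\infty}\ \lim_{t\to\infty}\ \mathbb P_y\big(\operatorname{dist}(Y(t),\mathcal E)\le\eta\big)=1.
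$$

### A remark on the construction

The existence and reversibility results cited in Section 1 are usually stated for bounded Lipschitz drifts. The passage to the linear drift in (1) is a routine localization.

Apply those results with drift $-\frac12\nabla U_k$. Here $U_k$ is smooth, equals $\kappa|y|^2$ on $\{|y|\le k\}$, grows linearly at infinity, and has bounded first and second derivatives. By pathwise uniqueness, the solutions are consistent up to the times $\sigma_k$.

Inequality (3) and the bound $\sum_{i<j}G\le b$ show that $\mathbb E_y\Phi(Y(t\wedge\sigma_k))$ is bounded uniformly in $k$. Since $\Phi\to\infty$ at infinity, $\sigma_k\to\infty$ almost surely.

For bounded measurable $f$, reversibility of the truncated process gives

$$
\int\mathbb E_y\big[f(Y(t))\,\mathbf 1_{\{\sigma_k>t\}}\big]\,\pi(dy)=\int f(y)\,\mathbb P_y(\sigma_k>t)\,\pi(dy).
$$

Letting $k\to\infty$ shows that $\pi$ is invariant.
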